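\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Powers of Hamiltonian cycles with prescribed patterns]
{Powers of Hamiltonian cycles with prescribed colours and orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamiltonian cycles, P\'osa--Seymour conjecture, transversals, digraphs, hypergraphs}
\subjclass[2020]{Primary: 05C45. Secondary: 05C20, 05C35, 05C65.}

\begin{abstract}
We show that $n$-vertex graphs on a common vertex set with minimum degree at least
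$(1-1/s_k+o(1))n$, where $s_k\le k+1+\frac14\ln k$, contain the $k$-th power of a Hamiltonian
cycle in every prescribed colour pattern. This was known with $2k$ in place of $s_k$ and fails
for every value below $k+1$, so the threshold is $1-(1+o(1))/k$. The same bound on the
semi-degree of a digraph forces every orientation of the $k$-th power of a Hamiltonian cycle.
The result extends to hypergraphs, where it is asymptotically optimal for tight cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Graphs}
By a theorem of Dirac~\cite{Dirac} from 1952, minimum degree $n/2$ forces a Hamiltonian cycle in a
graph on $n\ge3$ vertices. Let $C_n^k$ denote the graph on $\ZZ_n$ in which two vertices are
adjacent if their cyclic distance is at most $k$. P\'osa (for $k=2$) and Seymour conjectured that
minimum degree $\frac k{k+1}n$ forces a spanning copy of $C_n^k$, called the
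\emph{$k$-th power of a Hamiltonian cycle}. Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS}
proved this for large $n$. Slightly unbalanced complete $(k+1)$-partite graphs show that the
constant $\frac k{k+1}$ is optimal. We study what happens when each edge of $C_n^k$ comes with
its own requirement, such as a colour or a direction.

\subsection{Colour patterns}
Suppose that several graphs, thought of as colours, are given on the same set $V$ of $n$ vertices.
Joos and Kim~\cite{JK} proved a version of Dirac's theorem in which the edges of the cycle have
distinct colours, and Gupta, Hamann, M\"uyesser, Parczyk, and Sgueglia~\cite{GHMPS} obtained an
asymptotic analogue for powers of cycles. These results do not control which edge receives which
colour.

Let $\tau_k$ be the infimum of all $\delta$ such that the following holds for large $n$. Whenever
a graph $G_{ij}$ on $V$ with $\delta(G_{ij})\ge\delta n$ is prescribed for every edge $ij$ of
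$C_n^k$, there is an enumeration $V=\{x_i\colon i\in\ZZ_n\}$ with $x_ix_j\in E(G_{ij})$ for all
these edges. Bowtell, Morris, Pehova, and Staden~\cite{BMPS} showed that $\tau_1=1/2$. For
$k\ge2$ the best bounds we are aware of are
\[
	1-\frac1{k+1}\le\tau_k\le1-\frac1{2k}\,.
\]
The lower bound comes from making all graphs equal, and the upper bound is due to Heath, Hyde,
Morrison, and Ogden~\cite{HHMO}. So it was open whether prescribing the colours costs a constant
factor in the permitted number of non-neighbours. We show that it does not. Define
\[
	s_1=2\qquad\text{and}\qquad s_{k+1}=s_k+1+\frac1{4s_k}\,,
\]
so that $k+1\le s_k\le k+1+\frac14\ln k$.

\begin{theorem}\label{thm:graphs}
For every $k\ge1$ we have $\tau_k\le1-1/s_k$. In particular,
\[
	\frac k{k+1}\le\tau_k\le\frac k{k+1}+\frac{\ln k}{4(k+1)^2}\,,
\]
and $\tau_k=1-(1+o(1))/k$ as $k\to\infty$.
\end{theorem}

The bound is close to optimal for small $k$ as well, as the following rounded values show.
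\[
\begin{array}{c|ccc}
	k & 2 & 3 & 4\\ \hline
	\text{lower bound } k/(k+1) & 0.667 & 0.750 & 0.800\\
	\text{Theorem~\ref{thm:graphs}} & 0.680 & 0.762 & 0.810\\
	\text{earlier bound } 1-1/(2k) & 0.750 & 0.833 & 0.875
\end{array}
\]

\subsection{Digraphs}
The \emph{minimum semi-degree} $\delta^0(G)$ of a digraph $G$ is the least of all its in-degrees
and out-degrees. Ghouila-Houri~\cite{GH} proved that $\delta^0(G)\ge n/2$ forces a directed
Hamiltonian cycle, and the other orientations of the cycle are treated in~\cite{DKMOT}.
Treglown~\cite{Treg} asked whether $\delta^0(G)\ge\frac k{k+1}n$ forces the $k$-th power of a
directed Hamiltonian cycle; see also~\cite[Question~1.2]{DHLMPT}. Applying~\cite{KSS} to the graph
of double edges shows that $\delta^0(G)\ge(1-\frac1{2k+2})n$ suffices for large $n$. For $k=2$,
the total degree results of DeBiasio, Han, Lo, Molla, Piga, and Treglown~\cite{DHLMPT} and of
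Wang, Wei, and Yan~\cite{WWY} lower the constant to $4/5$. We obtain the correct first-order
term in $k$, for all orientations at once.

\begin{theorem}\label{thm:digraphs}
For every $k\ge1$ and $\alpha>0$ there is an integer $n_0$ such that every digraph $G$ with
$n\ge n_0$ vertices and $\delta^0(G)\ge(1-1/s_k+\alpha)n$ contains every orientation of $C_n^k$.
\end{theorem}

We stress that $s_k>k+1$ for $k\ge2$. Thus we neither determine $\tau_k$ exactly for these $k$ nor
answer Treglown's question in the form in which it was posed.

\subsection{Hypergraphs}
Let $2\le r\le k+1$. The $r$-uniform hypergraph $C_n^{r,k}$ has vertex set $\ZZ_n$, and its edges
are the $r$-subsets of intervals of $k+1$ consecutive vertices. Thus $C_n^{2,k}=C_n^k$, while
$C_n^{r,r-1}$ is the \emph{tight cycle}. R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} showed that
minimum $(r-1)$-degree $(1/2+o(1))n$ forces a tight Hamiltonian cycle, and the constant is optimal
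by~\cite{KK}. Bedenknecht and Reiher~\cite{BR} proved that pair-degree $(4/5+o(1))n$ forces the
squared cycle $C_n^{3,3}$. Bandyopadhyay, Lo, and Mycroft~\cite{BLM} lowered this constant
to~$7/9$. Pavez-Sign\'e, Sanhueza-Matamala, and Stein~\cite{PSS} extended the theorem
of~\cite{BR} to all $r$ and $k$, with the constant
$1-1/\bigl(\binom k{r-1}+\binom{k-1}{r-2}\bigr)$.

To state our general result, let $d_j=\binom{j-1}{r-2}$ for $j\in[k]$. This is the number of edges
whose first and last vertices are two given vertices at distance $j$. Put
\begin{equation}\label{eq:rec}
	m_{k+1}=\frac{d_k}2\,,\qquad
	m_j=m_{j+1}+d_j+\frac{d_j^2}{4m_{j+1}}\quad(j=k,\dots,1)\,,\qquad
	s(r,k)=m_1\,.
\end{equation}
Then $m_k=2d_k$ and $s(2,k)=s_k$. Since $d_1\le\dots\le d_k$, we have
$m_{j+1}\ge(k-j+1)d_j$ for $j<k$. Together with $d_1+\dots+d_k=\binom k{r-1}$ this gives
\begin{equation}\label{eq:s}
	\binom k{r-1}+\binom{k-1}{r-2}\le s(r,k)\le
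	\binom k{r-1}+\Bigl(1+\frac{\ln k}4\Bigr)\binom{k-1}{r-2}\,.
\end{equation}

We write each edge of $C_n^{r,k}$ as a tuple $e=(i_1,\dots,i_r)$ in its natural order.
A \emph{system} on an $n$-element set $V$ assigns a set $H_e\subseteq V^r$ to every edge $e$.
Its \emph{forbidden sets} are the sets
\[
	\{z\in V\colon(y,z)\notin H_e\}\qquad\text{and}\qquad\{x\in V\colon(x,y)\notin H_e\}\,,
\]
where $e$ is an edge and $y$ is an $(r-1)$-tuple of distinct vertices. The following theorem is
our main result.

\begin{theorem}\label{thm:main}
For $2\le r\le k+1$ and $\alpha>0$ there is an integer $n_0$ with the following property. If
$|V|=n\ge n_0$ and all forbidden sets of a system $(H_e)$ on $V$ have size at most
$(1/s(r,k)-\alpha)n$, then there is an enumeration $V=\{x_i\colon i\in\ZZ_n\}$ such that
$(x_{i_1},\dots,x_{i_r})\in H_e$ for every edge $e=(i_1,\dots,i_r)$ of $C_n^{r,k}$.
\end{theorem}

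Theorem~\ref{thm:graphs} follows by taking for $H_e$ the set of ordered adjacent pairs of $G_e$.
For Theorem~\ref{thm:digraphs} we take the edge set of $G$ or its reverse, according to the
direction prescribed for $e$. Since $s(r,r-1)=2$, we also see that $r$-uniform hypergraphs with
minimum $(r-1)$-degree $(1/2+o(1))n$ contain a tight Hamiltonian cycle in every colour pattern.
This is a common generalisation of~\cite{BMPS} and~\cite{RRS}, and the constant is best possible.
Finally, $s(3,3)=81/16$, so pair-degree $(65/81+o(1))n$ gives the squared cycle of~\cite{BR} in
every colour pattern.

Part of our proof resembles the connecting lemma of Bedenknecht and Reiher~\cite{BR}. They pass to
links, show that certain auxiliary graphs have no sparse cuts, and obtain longer configurations
by gluing shorter ones along a common part. We do the gluing with probability distributions and
keep the marginals fixed. This yields both a connecting lemma and an almost spanning path, without
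the regularity method. The proof is completed by the absorption method of~\cite{RRS}, as outlined
in Section~\ref{sec:idea}.

\section{Building Hamiltonian cycles with prescribed patterns}\label{sec:idea}

For the rest of the article we fix $r$, $k$, and $\alpha$, and write $s=s(r,k)$. We may assume
$\alpha<1/s$, and we set $\beta=\alpha s/4$. The constants obey the hierarchy
\[
	1/k,\ \beta\gg1/M\gg1/n\,,
\]
where $M$ comes from Proposition~\ref{p:cl}. We also put
\[
	\ell=\lceil(\ln n)^2\rceil\qquad\text{and}\qquad p=\lceil n^{2/3}\rceil\,.
\]

Let $(H_e)$ be a system as in Theorem~\ref{thm:main}. It has $O(n^r)$ forbidden sets. We call
integers \emph{positions} and extend the system periodically. So an \emph{edge} is now a tuple of
positions $i_1<\dots<i_r\le i_1+k$, and shifting an edge $e$ by $n$ does not change $H_e$.

\begin{dfn}
A \emph{path} on a finite interval $I\subseteq\ZZ$ is a sequence $(x_i)_{i\in I}$ of distinct
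vertices with $(x_{i_1},\dots,x_{i_r})\in H_e$ for every edge $e=(i_1,\dots,i_r)$ inside $I$.
A nonempty set $W\subseteq V$ is \emph{$\delta$-good} if $|F\cap W|\le(1-\delta)|W|/s$ for every
forbidden set $F$.
\end{dfn}

By assumption $V$ is $4\beta$-good. Hence
\begin{equation}\label{eq:remove}
	\text{$V\sm A$ is $3\beta$-good whenever $|A|\le n^{3/4}$.}
\end{equation}

The first ingredient joins two arbitrary paths. It allows us to prescribe both the length of the
connection and a separate good set for each of its vertices.

\begin{prop}[Connecting Lemma]\label{p:cl}
There is an integer $M=M(k,\beta)\ge k$ such that the following holds for all $M'\ge M$. Let $P$
and $P'$ be vertex-disjoint paths, where $P$ ends at position~$a$ and $P'$ starts at position
$a+M'+1$. Let $W_{a+1},\dots,W_{a+M'}$ be pairwise disjoint $\beta$-good sets avoiding $P$ and
$P'$. Then there are vertices $x_i\in W_i$ such that $Px_{a+1}\dots x_{a+M'}P'$ is a path.
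\end{prop}

This is proved in Section~\ref{sec:con}. The good sets are supplied by the next statement, which
we verify in Section~\ref{sec:res}.

\begin{prop}[Reservoir Lemma]\label{p:res}
Let $U$ be a $2\beta$-good set and let $t\le|U|/\ell$. If $(W_1,\dots,W_t)$ is a uniformly random
sequence of pairwise disjoint $\ell$-subsets of $U$, then with probability at least $1-t/n^2$ all
these sets are $\beta$-good.
\end{prop}

Inserting a vertex into a path would shift the later vertices to positions with different
requirements. Therefore the absorbing path constructed in Section~\ref{sec:abs} has a fixed length,
and only its vertex set varies.

\begin{prop}[Absorbing path]\label{p:abs}
There are a set $A\subseteq V$ with $|A|\le n^{3/4}$, pairwise disjoint $\beta$-good sets
$W_1,\dots,W_p\subseteq A$, and two disjoint $k$-tuples $S$ and $T$ of vertices from
$A\sm(W_1\cup\dots\cup W_p)$ with the following property. For every choice of
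$w_1\in W_1,\dots,w_p\in W_p$ there is a path on $[1,|A|-p]$ with vertex set
$A\sm\{w_1,\dots,w_p\}$ which starts with $S$ and ends with $T$.
\end{prop}

The last ingredient is proved in Section~\ref{sec:cyc}.

\begin{prop}\label{p:long}
If $U$ is a $3\beta$-good set and $P$ is a path avoiding $U$, then $P$ can be extended to the right
by vertices from $U$ in such a way that fewer than $2\sqrt n$ vertices of $U$ remain unused.
\end{prop}

Let us see how these statements fit together.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Propositions~\ref{p:cl}--\ref{p:long}]
Take $A$, $W_1,\dots,W_p$, $S$, and $T$ from Proposition~\ref{p:abs}, and set $a=|A|-p$. Then $T$
is a path on $[a-k+1,a]$ and, by periodicity, $S$ is a path on $[n+1,n+k]$.
By~\eqref{eq:remove} and Proposition~\ref{p:long}, we can extend $T$ to the right by all vertices
of $V\sm A$ except for some $v_1,\dots,v_q$, where $q<2\sqrt n$. The resulting path ends at
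position $a+(n-|A|-q)=n-p-q$.

For $h=1,\dots,q$ in turn, we regard $v_h$ as a path with one vertex, placed $M+1$ positions after
the end of the current path. We connect the current path to it by Proposition~\ref{p:cl}, using
$M$ of the sets $W_i$ that have not been used before. Afterwards $M'=p-qM\ge M$ of these sets
are unused, and the path ends at position $n-p-q+q(M+1)=n-M'$. One more application of
Proposition~\ref{p:cl}, with all the remaining sets, connects it to $S$.

We now have a path $P_B$ on $[a-k+1,n+k]$ from $T$ to $S$. Apart from $T$ and $S$, it consists of
$V\sm A$ and exactly one vertex $w_i$ from each $W_i$. Proposition~\ref{p:abs} provides a path
$P_A$ on $[1,a]$ from $S$ to $T$ with vertex set $A\sm\{w_1,\dots,w_p\}$. Together these two paths
define an enumeration of $V$ by $\ZZ_n$. Every edge with first position in $[1,n]$ lies inside
$[1,a]$ or inside $[a-k+1,n+k]$, so this enumeration is as required.
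\end{proof}

\section{Connecting Lemma}\label{sec:con}

We construct a random path whose vertices are uniformly distributed, and then show that it cannot
stay inside a set of intermediate probability for long. Throughout this section the constants
$\gamma\in(0,1)$, $K$, and $\eta$ are defined by
\[
	(1-\gamma)^{2k}=1-\beta\,,\qquad K=2/\gamma^2\,,\qquad\eta=\beta^k\gamma^{\binom k2}\,.
\]

\subsection{Couplings}
Let $\mu$ and $\nu$ be probability measures on finite sets $X$ and $Z$. A \emph{coupling} of them
is a probability measure on $X\times Z$ with marginals $\mu$ and $\nu$. We call a set
$D\subseteq X\times Z$ \emph{$\theta$-thin} if
\[
	\nu(\{z\colon(x,z)\in D\})\le\theta\ \text{ for all }x\in X
	\qquad\text{and}\qquad
	\mu(\{x\colon(x,z)\in D\})\le\theta\ \text{ for all }z\in Z\,.
\]
In the next two lemmas, $m'>0$ and $d\ge0$ are real numbers and
\[
	m=m'+d+\frac{d^2}{4m'}=\frac{(2m'+d)^2}{4m'}\,.
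\]
Note that $m\ge2d$ and $m\ge m'$. The first lemma is a weighted form of a theorem of
Csaba~\cite{Csaba} on regular spanning subgraphs of dense bipartite graphs.

\begin{lemma}\label{lm:flow}
If $D$ is $(d/m)$-thin, then there is a coupling $\pi$ of $\mu$ and $\nu$ which vanishes on $D$ and
satisfies $\pi(x,z)\le\frac m{m'}\mu(x)\nu(z)$ for all $x$ and $z$.
\end{lemma}

\begin{proof}
Consider the network with an arc of capacity $\mu(x)$ from a source to each $x\in X$, an arc of
capacity $\nu(z)$ from each $z\in Z$ to a sink, and an arc of capacity $\frac m{m'}\mu(x)\nu(z)$
from $x$ to $z$ whenever $(x,z)\notin D$. We need a flow of value $1$. By the max-flow min-cut
theorem it suffices to show that
\[
	\frac m{m'}\,(\mu\times\nu)\bigl((A\times B)\sm D\bigr)\ge a+b-1
\]
for all $A\subseteq X$ and $B\subseteq Z$, where $a=\mu(A)$ and $b=\nu(B)$. We may assume that
$a+b>1$ and, by symmetry, that $a\le b$. As $D$ is thin, the set $(A\times B)\sm D$ has measure at
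least $a(b-d/m)$. So it is enough to prove
\[
	a(mb-d)-m'(a+b-1)\ge0\,.
\]
The left side is an affine function of $a\in[1-b,b]$. For $a=1-b$ it is nonnegative, because
$b>1/2$ and $m\ge2d$. For $a=b$ it equals
\[
	mb^2-(2m'+d)b+m'=m'\Bigl(1-\frac{(2m'+d)b}{2m'}\Bigr)^2\ge0\,.\qedhere
\]
\end{proof}

A little room in the hypothesis lets us give positive weight to all permitted pairs.

\begin{lemma}\label{lm:couple}
If $D$ is $\bigl((1-\gamma)d/m\bigr)$-thin, then there is a coupling $\pi$ of $\mu$ and $\nu$ which
vanishes on $D$ and satisfies
\[
	\gamma\,\mu(x)\nu(z)\le\pi(x,z)\le\frac m{(1-\gamma)^2m'}\,\mu(x)\nu(z)
	\qquad\text{for all }(x,z)\notin D\,.
\]
\end{lemma}

\begin{proof}
Let $\pi_0$ be the restriction of $\gamma(\mu\times\nu)$ to the complement of $D$. Denote its total
mass by $g\le\gamma$ and its marginals by $\mu_0$ and $\nu_0$. Then
$\tilde\mu=(\mu-\mu_0)/(1-g)$ and $\tilde\nu=(\nu-\nu_0)/(1-g)$ are probability measures with
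$\tilde\mu\le\mu/(1-\gamma)$ and $\tilde\nu\le\nu/(1-\gamma)$. Hence $D$ is $(d/m)$-thin with
respect to them, and Lemma~\ref{lm:flow} gives a coupling $\tilde\pi$ of $\tilde\mu$ and
$\tilde\nu$.

Now $\pi=\pi_0+(1-g)\tilde\pi$ is a coupling of $\mu$ and $\nu$ which vanishes on $D$ and satisfies
the lower bound. Using $(1-g)\tilde\mu\le\mu$ and $m\ge m'$ we get
\[
	\pi(x,z)\le\Bigl(\gamma+\frac m{(1-\gamma)m'}\Bigr)\mu(x)\nu(z)
	\le\frac m{(1-\gamma)^2m'}\,\mu(x)\nu(z)\,.\qedhere
\]
\end{proof}

\subsection{Random paths}
Consider a graph system and suppose that we try to couple a random $k$-tuple directly with a
uniformly random next vertex. Hall's condition then asks that $k$ forbidden sets cover at most half
of the vertices, which leads to the constant $1-1/(2k)$. Instead, we couple the two ends of a
window after conditioning on everything between them. In this way only one new constraint is met
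at a time. This order of conditioning is known in statistics as a D-vine (see~\cite{BC}).

Given random vertices $(X_i)_{i\in I}$ and an interval $J\subseteq I$, a \emph{test on $J$} is a
$\{0,1\}$-valued random variable determined by $(X_i)_{i\in J}$. A test on the empty interval is a
constant.

\begin{prop}\label{p:random}
Let $I$ be a finite interval and let $(W_i)_{i\in I}$ be pairwise disjoint $\beta$-good sets. Then
there is a random path $(X_i)_{i\in I}$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:unif} Each $X_i$ is uniformly distributed on $W_i$.
\item\label{it:full} If $J\subseteq I$ is an interval with $|J|=k$, then $(X_i)_{i\in J}$ equals
	any given path in $\prod_{i\in J}W_i$ with probability at least
	$\gamma^{\binom k2}/\prod_{i\in J}|W_i|$.
\item\label{it:cut} Let $j\in[k]$ and $[i,i+j]\subseteq I$. If $\varphi$ is a test on $[i,i+j-1]$
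	and $\psi$ is a test on $[i+1,i+j]$, then there is a test $\chi$ on $[i+1,i+j-1]$ with
	\[
		\PP(\varphi\ne\chi)\le K\,\PP(\varphi\ne\psi)\,.
	\]
\end{enumerate}
\end{prop}

\begin{proof}
For every interval $J\subseteq I$ with $|J|\le k+1$ we define a probability measure $\pi_J$ on the
set of paths in $\prod_{i\in J}W_i$. The measure $\pi_\varnothing$ is trivial. For $|J|=j\ge1$ we
shall ensure the following.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} Deleting the first or the last entry maps $\pi_J$ to the measure belonging to the
	shorter interval.
\item\label{it:b} Every path in $\prod_{i\in J}W_i$ has positive probability. If $h$ is the first or
	the last position of $J$, then the conditional probability of its entry at $h$, given its other
	entries, lies between
	\[
		\frac{\gamma^{j-1}}{|W_h|}\qquad\text{and}\qquad
		\frac s{(1-\gamma)^{2(j-1)}m_j}\cdot\frac1{|W_h|}\,.
	\]
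\end{enumerate}
For $j=1$ we take the uniform measures. They have these properties because $m_1=s$.

Now let $j\in[k]$, suppose that all intervals with at most $j$ elements have been dealt with, and
consider $J=[i,i+j]$. Fix a path $Y$ on the possibly empty interval $J^\circ=[i+1,i+j-1]$, with
entries in the corresponding sets. Let $\mu_Y$ be the conditional law of the first entry under
$\pi_{[i,i+j-1]}$, given that the other entries form $Y$. Similarly, let $\nu_Y$ be the conditional
law of the last entry under $\pi_{[i+1,i+j]}$. These laws are defined by~\ref{it:a}
and~\ref{it:b}.

Let $D_Y\subseteq W_i\times W_{i+j}$ be the set of pairs $(x,z)$ for which the sequence $(x,Y,z)$
violates the requirement of an edge with first position $i$ and last position $i+j$. There are
$d_j$ such edges. So for fixed $x$, the vertices $z$ with $(x,z)\in D_Y$ lie in the union of $d_j$
forbidden sets. Since $W_{i+j}$ is $\beta$-good, \ref{it:b} shows that their $\nu_Y$-measure is at
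most
\begin{equation}\label{eq:thin}
	d_j\cdot\frac{1-\beta}s\cdot\frac s{(1-\gamma)^{2(j-1)}m_j}
	\le(1-\gamma)\frac{d_j}{m_j}\le\frac{1-\gamma}2\,.
\end{equation}
The same estimate holds with $x$ and $z$ interchanged. In view of~\eqref{eq:rec}, we may apply
Lemma~\ref{lm:couple} with $(m,m',d)=(m_j,m_{j+1},d_j)$. We obtain a coupling $\kappa_Y$ of $\mu_Y$
and $\nu_Y$, and we define
\[
	\pi_J(x,Y,z)=\pi_{J^\circ}(Y)\,\kappa_Y(x,z)\,.
\]
Property~\ref{it:a} holds because $\kappa_Y$ is a coupling. The sequence $(x,Y,z)$ is a path if and
only if $(x,Y)$ and $(Y,z)$ are paths and $(x,z)\notin D_Y$. Hence the support of $\pi_J$ consists
exactly of the paths. For such a path the conditional probability of $z$ given $(x,Y)$ is
$\kappa_Y(x,z)/\mu_Y(x)$, which lies between
\[
	\gamma\,\nu_Y(z)\qquad\text{and}\qquad\frac{m_j}{(1-\gamma)^2m_{j+1}}\,\nu_Y(z)\,.
\]
This proves~\ref{it:b} for the last position of $J$, and the first position is symmetric. The
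construction of the measures $\pi_J$ is complete.

If $|I|\le k+1$, we let $(X_i)_{i\in I}$ have the law $\pi_I$. Otherwise we draw the first $k+1$
vertices from their measure $\pi_J$. Each further vertex $X_i$ is drawn from the conditional law of
the last entry under $\pi_{[i-k,i]}$, given the preceding $k$ vertices. By~\ref{it:a} and induction,
$(X_i)_{i\in J}$ has the law $\pi_J$ whenever $|J|\le k+1$. As the sets $W_i$ are disjoint,
$(X_i)_{i\in I}$ is a path, and~\ref{it:unif} holds. Multiplying the lower bounds in~\ref{it:b} for
$j=1,\dots,k$ gives~\ref{it:full}.

To prove~\ref{it:cut}, we condition on $(X_{i+1},\dots,X_{i+j-1})=Y$. Then $\varphi$ is a function
of $x=X_i$, while $\psi$ is a function of $z=X_{i+j}$, and $(x,z)$ has the law $\kappa_Y$. Let
$\chi(Y)$ be a value which $\psi$ takes with $\nu_Y$-probability at least $1/2$.
By~\eqref{eq:thin}, for every $x$ the set of all $z$ with $\psi(z)=\chi(Y)$ and $(x,z)\notin D_Y$
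has $\nu_Y$-measure at least $\gamma/2$. The lower bound in Lemma~\ref{lm:couple} therefore yields
\[
	\kappa_Y(\varphi\ne\psi)\ge\gamma\cdot\frac\gamma2\cdot\mu_Y\bigl(\varphi\ne\chi(Y)\bigr)\,.
\]
Averaging over $Y$ proves~\ref{it:cut}.
\end{proof}

\subsection{Connecting properties}
Property~\ref{it:cut} says that the bipartite graph between the left and the right extensions of a
path has no sparse cut. By induction through shorter and shorter paths, this carries over to
$k$-tuples.

\begin{lemma}\label{lm:tests}
Let $(X_i)_{i\in I}$ be as in Proposition~\ref{p:random}, and let $0\le j\le k$ and
$\varepsilon\ge0$. For $h=0,\dots,j$ let $\varphi_h$ be a test on $[i+h,i+h+j-1]\subseteq I$. If
$\PP(\varphi_h\ne\varphi_{h+1})\le\varepsilon$ for all $h<j$, then
\[
	\min\{\PP(\varphi_0=0),\PP(\varphi_0=1)\}\le(4K)^j\varepsilon\,.
\]
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the test $\varphi_0$ is constant. Let $j\ge1$. For every $h<j$,
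property~\ref{it:cut} gives a test $\chi_h$ on $[i+h+1,i+h+j-1]$ with
$\PP(\varphi_h\ne\chi_h)\le K\varepsilon$. For $h<j-1$ it follows that
\[
	\PP(\chi_h\ne\chi_{h+1})\le K\varepsilon+\varepsilon+K\varepsilon\le3K\varepsilon\,.
\]
By the induction hypothesis, $\chi_0$ differs from some constant with probability at most
$(4K)^{j-1}\cdot3K\varepsilon$. So $\varphi_0$ differs from this constant with probability at most
$K\varepsilon+(4K)^{j-1}\cdot3K\varepsilon\le(4K)^j\varepsilon$.
\end{proof}

\subsection{Connecting Lemma}
We can now join two given paths.

\begin{proof}[Proof of Proposition~\ref{p:cl}]
Set $M=k\lceil(4K)^k/\eta\rceil+k$. Let $I=[a+1,a+M']$ and $b=a+M'-k+1$, and let $(X_i)_{i\in I}$
be the random path given by Proposition~\ref{p:random}. For $a+1\le i\le b$, let $R_i$ be the set
of all $k$-tuples $(x_i,\dots,x_{i+k-1})$ that occur as the end of a path
$Px_{a+1}\dots x_{i+k-1}$ with $x_h\in W_h$ for all $h$. Let $\varphi_i$ be the indicator of the
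event $(X_i,\dots,X_{i+k-1})\in R_i$, and put $q_i=\PP(\varphi_i=1)$.

When a path is extended by one vertex, this vertex has to avoid at most $\binom k{r-1}\le s$
forbidden sets. This leaves at least $\beta|W_h|$ choices in $W_h$. Hence
$|R_{a+1}|\ge\beta^k|W_{a+1}|\cdots|W_{a+k}|$, and~\ref{it:full} gives
\begin{equation}\label{eq:start}
	q_{a+1}\ge\eta\,.
\end{equation}

Every edge with last position $i+k$ lies inside $[i,i+k]$, and $(X_i,\dots,X_{i+k})$ is a path.
Thus $\varphi_i\le\varphi_{i+1}$. Consequently the sequence $(q_i)$ is non-decreasing, and
$\PP(\varphi_i\ne\varphi_{i+1})=q_{i+1}-q_i$. Lemma~\ref{lm:tests} with $j=k$ and
$\varepsilon=q_{i+k}-q_i$ shows that
\begin{equation}\label{eq:grow}
	\min\{q_i,1-q_i\}\le(4K)^k(q_{i+k}-q_i)\qquad\text{for }a+1\le i\le b-k\,.
\end{equation}
Suppose that $q_b\le1-\eta$. Then all $q_i$ lie in $[\eta,1-\eta]$, so by~\eqref{eq:grow} the
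sequence grows by at least $\eta/(4K)^k$ in any $k$ steps. As
$b-(a+1)\ge k\lceil(4K)^k/\eta\rceil$, this gives $q_b>1$, which is absurd. Therefore
$q_b>1-\eta$.

Extending $P'$ to the left, the argument for~\eqref{eq:start} shows that $X_b\dots X_{b+k-1}P'$ is
a path with probability at least $\eta$. So some $k$-tuple $Q\in R_b$ has the property that $QP'$
is a path. Take a path witnessing $Q\in R_b$ and append $P'$. The vertices of this sequence are
distinct. Any $k+1$ consecutive ones lie in the witnessing path or in $QP'$, so it is the desired
path.
\end{proof}

\section{Reservoir Sets}\label{sec:res}

The sets $W_i$ have to be good for all forbidden sets simultaneously. As there are only
polynomially many of these, size $\ell$ is enough.

\begin{proof}[Proof of Proposition~\ref{p:res}]
Each $W_i$ is a uniformly random $\ell$-subset of $U$. For a forbidden set $F$, the random variable
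$|F\cap W_i|$ is hypergeometric with expectation at most $(1-2\beta)\ell/s$. Hoeffding's inequality
(see~\cite[Chapter~2]{JLR}) gives
\[
	\PP\bigl(|F\cap W_i|>(1-\beta)\ell/s\bigr)\le\exp(-2\beta^2\ell/s^2)\,.
\]
Since $\ell\ge(\ln n)^2$ and there are $O(n^r)$ forbidden sets, $W_i$ fails to be $\beta$-good with
probability at most $n^{-2}$. A union bound over $i$ finishes the proof.
\end{proof}

\section{Absorbing Path}\label{sec:abs}

The auxiliary graphs in~\cite{BR} join two vertices if one can take the place of the other in many
tetrahedra. Under our hypothesis any two vertices can replace each other, at any position. We use
this to build a path from which reservoir vertices can be released. Paths of this kind have been
used, for instance, in~\cite{KO,Mont}.

\begin{dfn}
Let $u\ne u'$ be vertices and let $c$ be a position. A \emph{$(u,u')$-switcher at $c$} is a family
of vertices $x_i\notin\{u,u'\}$, indexed by $0<|i-c|\le k$, such that $(x_{c-k},\dots,x_{c+k})$ is
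a path both for $x_c=u$ and for $x_c=u'$.
\end{dfn}

\begin{lemma}\label{lm:switch}
Let $U$ be a $3\beta$-good set with $|U|\ge n/2$. For all distinct $u,u'\notin U$ and every
position $c$ there is a $(u,u')$-switcher at $c$ whose vertices lie in $U$.
\end{lemma}

\begin{proof}
We fill the positions in the order $c+1,\dots,c+k,c-1,\dots,c-k$. At each step the new position is
an end of the interval filled so far. It completes at most $\binom k{r-1}$ edges, of which at most
$\binom{k-1}{r-2}$ contain $c$. An edge containing $c$ contributes two forbidden sets, one for $u$
and one for $u'$, and every other edge contributes one. By~\eqref{eq:s} the new vertex has to avoid
at most $s$ forbidden sets. This leaves at least $3\beta|U|>2k$ vertices of $U$, so we can choose
one that has not been used before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:abs}]
By Proposition~\ref{p:res} there are pairwise disjoint $\beta$-good sets $W_1,\dots,W_p$ of size
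$\ell$. Write $W_i=\{w_{i,1},\dots,w_{i,\ell}\}$, and enumerate the $t=p(\ell-1)$ pairs
$(w_{i,j},w_{i,j+1})$ as $(u_1,u_1'),\dots,(u_t,u_t')$. Put
\[
	c_h=k+1+(h-1)(2k+1+M)\quad\text{for }h\in[t]\qquad\text{and}\qquad a=c_t+k\,.
\]
We shall fill all positions in $[1,a]\sm\{c_1,\dots,c_t\}$ with distinct vertices outside
$W_1\cup\dots\cup W_p$. Let $A$ consist of these vertices and the sets $W_i$. Then
\[
	|A|=(a-t)+p\ell=a+p=O(p\ell)\,,
\]
so $|A|\le n^{3/4}$. By~\eqref{eq:remove}, the vertices which lie in no $W_i$ and have not yet
been used form a $3\beta$-good set throughout the construction.

First we use Lemma~\ref{lm:switch} to choose a $(u_h,u_h')$-switcher at $c_h$ for each $h\in[t]$.
Between two consecutive switchers there are exactly $M$ empty positions. For each such gap, we find
$M$ disjoint $\beta$-good sets of unused vertices by Proposition~\ref{p:res}. Then we apply
Proposition~\ref{p:cl} to the last $k$ vertices of the earlier switcher and the first $k$ vertices
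of the later one. This gives a path on $[c_h+1,c_{h+1}-1]$ for every $h<t$. Let $S$ and $T$ be the
tuples on the first and the last $k$ positions of $[1,a]$.

Any $k+1$ consecutive positions of $[1,a]$ lie in some interval $[c_h-k,c_h+k]$ or in some interval
$[c_h+1,c_{h+1}-1]$. So we obtain a path from $S$ to $T$ whenever we place one of $u_h$ and $u_h'$
at each $c_h$, provided that no vertex is placed twice.

Now suppose that a vertex $w_i=w_{i,j(i)}$ has been chosen from each $W_i$. In the switcher for
$(w_{i,j},w_{i,j+1})$ we place $w_{i,j}$ if $j<j(i)$, and $w_{i,j+1}$ otherwise. This uses every
vertex of $W_i\sm\{w_i\}$ exactly once. The resulting path has vertex set
$A\sm\{w_1,\dots,w_p\}$.
\end{proof}

\section{Almost spanning path}\label{sec:cyc}

It remains to prove Proposition~\ref{p:long}. We repeatedly sample a path on $\ell$ vertices from
Proposition~\ref{p:random} and attach it to the path built so far. Since its vertices are uniformly
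distributed, the set of unused vertices stays good.

\begin{proof}[Proof of Proposition~\ref{p:long}]
Set $U_0=U$. As long as $|U_j|\ge2\sqrt n$, we carry out the following round. Choose a uniformly
random sequence of $M+\ell$ pairwise disjoint $\ell$-subsets of $U_j$, and assign them to the next
$M+\ell$ positions.
\begin{itemize}
\item Suppose that all these sets are $\beta$-good and that no earlier round has failed. Then we
	sample a path through the last $\ell$ sets according to Proposition~\ref{p:random}. We connect
	the current path to it through the first $M$ sets by Proposition~\ref{p:cl}.
\item Otherwise the round \emph{fails}, and we pick a uniformly random vertex from each of the
	sets.
\end{itemize}
In both cases $U_{j+1}$ is obtained from $U_j$ by removing the $M+\ell$ chosen vertices. It suffices
to show that with positive probability no round fails.

The numbers $N_j=|U_j|$ are deterministic. We may assume that there is at least one round, and then
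they form an arithmetic progression with difference $M+\ell$ inside $[\sqrt n,n]$. Hence
\begin{equation}\label{eq:sums}
	\sum_j\frac1{N_j}\le\frac1{\sqrt n}+\frac{\ln n}\ell=o(1)
	\qquad\text{and}\qquad
	\sum_j\Bigl(\frac{M+\ell}{N_j}\Bigr)^2\le n^{-1/3}\,.
\end{equation}

Fix a forbidden set $F$ and put $Y_j=|F\cap U_j|/N_j$. If $\xi_j$ vertices of $F$ are removed when
we pass from $U_j$ to $U_{j+1}$, then
\[
	Y_{j+1}-Y_j=\frac{(M+\ell)Y_j-\xi_j}{N_{j+1}}\,.
\]
Condition on the history $\mathcal F_j$ of the earlier rounds. Each of the last $\ell$ sets is a
uniformly random $\ell$-subset of $U_j$. Given all the sets, the vertex chosen from it is uniformly
distributed in it, by~\ref{it:unif} or by the rule for failed rounds. So each of these $\ell$
vertices is uniformly distributed in $U_j$, and $\EE[\xi_j\mid\mathcal F_j]\ge\ell Y_j$. It follows
that
\[
	\EE[Y_{j+1}-Y_j\mid\mathcal F_j]\le\frac M{N_{j+1}}
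	\qquad\text{and}\qquad
	|Y_{j+1}-Y_j|\le\frac{M+\ell}{N_{j+1}}\,.
\]
By~\eqref{eq:sums}, the conditional expectations of the increments in any number of initial rounds
add up to at most $\beta/(2s)$. Subtracting them from $Y_j-Y_0$ leaves a martingale whose
increments are bounded by $2(M+\ell)/N_{j+1}$. The Azuma--Hoeffding inequality
(see~\cite[Theorem~2.25]{JLR}) and~\eqref{eq:sums} now give
\[
	\PP(Y_j>Y_0+\beta/s)\le\exp\Bigl(-\frac{\beta^2n^{1/3}}{32s^2}\Bigr)
\]
for every $j$. We have $Y_0\le(1-3\beta)/s$. There are $O(n^r)$ forbidden sets and at most $n$
rounds, so with probability $1-o(1)$ all sets $U_j$ are $2\beta$-good.

Finally, at most $n$ random $\ell$-sets are drawn in the whole process. By
Proposition~\ref{p:res}, the probability that in some round $U_j$ is $2\beta$-good while one of the
sets drawn from it is not $\beta$-good is at most $1/n$. Hence with probability $1-o(1)$ no round
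fails, and the process produces the required extension of $P$.
\end{proof}

\end{document}
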